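\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\lt}{{\L}o{\'s}-Tarski}
\newcommand{\PSC}{\mathbb{PSC}}
\newcommand{\Pw}{\mathcal{P}_{wqo}}
\newcommand{\Pl}{\mathcal{P}_{logic}}
\newcommand{\Pc}{\mathcal{P}^{comp}_{logic}}
\newcommand{\words}{\mathit{Words}}
\newcommand{\trees}{\mathit{Trees}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\pf}{\noindent\emph{Proof:} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A Short Proof of the Generalized {\lt} Theorem over Classes of
Finite Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
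Sankaran, Adsul and Chakraborty gave two conditions on a class of finite
structures under which preservation under substructures modulo $k$-sized
cores is captured by $\exists^k\forall^*$ sentences. They showed that both
conditions survive unions, products and the formation of words and trees,
and deduced effective preservation theorems. We give a short proof of these
results. Its central observation is that a structure which cannot be shrunk
without changing its first-order type has summands which cannot be shrunk
either. Passing repeatedly to the larger summand then bounds its size. This
one argument covers words, trees and cographs over any base class, and
replaces the reductions of degree, height and distance used in earlier
proofs.
\end{abstract}

\section{Introduction}

By the {\lt} theorem, the sentences of first-order logic (FO) preserved
under substructures are, up to equivalence, the universal ones. A
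parameterized form of this theorem says that the sentences preserved under
substructures \emph{modulo $k$-sized cores}, a notion due to~\cite{wollic},
are those equivalent to $\exists^k\forall^*$ sentences~\cite{apal}. Over all
finite structures, even the case $k=0$ is false~\cite{tait}. Sankaran, Adsul
and Chakraborty~\cite{sac} recovered the theorem over classes having either
of two properties, $\Pw$ and $\Pl$, and proved that such classes can be
built in many ways. We collect these results as Theorem~\ref{thm:main}.

Most of the work in~\cite{sac} lies in establishing the properties. For
trees over a finite alphabet, $\Pl$ with a computable bound takes five
lemmas. These give a composition principle for grafting, reduce the degree,
reduce the height, shorten a branch by coding it as a word of types, and
bring distinguished nodes close together. Cographs, and trees whose nodes
are structures, take further arguments. Sankaran later gave a common
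treatment through tree representations~\cite{thesis,csl,summary}. It reaches
more classes and yields algorithms, neither of which we pursue, but it still
proceeds by separate reductions of degree and height.

We avoid these reductions by two changes. First, we enlarge the class of
trees to that of series-parallel orders. The larger class is generated by
two binary sums, so degrees and grafting play no role, and one sentence of
rank three recovers the trees. Second, we do not transform a given structure
step by step. We bound the size of one that is already \emph{minimal}.
Minimality passes to summands, and the bound follows in a few lines
(Theorem~\ref{thm:halving}). Minimal structures also let us prove the
preservation theorem once for both properties, and make the implication from
$\Pw$ to $\Pl$ immediate. We invoke neither Higman's lemma nor Kruskal's
theorem, and assume no result of~\cite{sac}.

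The individual ingredients are known. Minimal models are a standard tool for
preservation theorems~\cite{adg,lopez}. The sentence in
Lemma~\ref{lem:define} is that of~\cite{sac}, where this step is already
short, and the example in Section~\ref{sec:relations} is a variant of
theirs. The pigeonhole step in Theorem~\ref{thm:halving} is the pumping
argument for tree automata. Its closest antecedent is the treatment of
cographs in~\cite[Theorem~6.2]{sac}, which also tracks distinguished
elements, and our point is that this step alone suffices. Composition of
types goes back to Feferman and Vaught (see~\cite{makowsky}), and generating
forests algebraically is familiar from~\cite{forest}.
Theorem~\ref{thm:wqo} is an instance of Higman's theorem on
algebras~\cite{higman}, and we prove it by the method of
Nash-Williams~\cite{nw}; for cographs and series-parallel orders see
also~\cite{damaschke,thomasse}.

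Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:properties}
states the main theorem and proves its preservation part, and
Section~\ref{sec:relations} compares the properties.
Section~\ref{sec:operations} treats operations on classes, and
Section~\ref{sec:trees} deduces the results on words and trees.

\section{Notation and Preliminaries}\label{sec:prelims}

Vocabularies are finite and consist of constants and of predicates of
positive arity. Structures are finite and non-empty, substructures are
induced, and classes are closed under isomorphism. We write $|\mf A|$ for
the size of $\mf A$, and $\mf A\equiv_m\mf B$ if $\mf A$ and $\mf B$ satisfy
the same FO sentences of quantifier rank at most $m$. A number $k\ge0$ is
fixed throughout.

An infinite sequence $x_1,x_2,\ldots$ in a pre-order is \emph{bad} if there
are no $i<j$ with $x_i\preceq x_j$. A pre-order without bad sequences is a
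\emph{well-quasi-order} (w.q.o.). We use three textbook
facts~\cite{libkin,diestel}.
\begin{itemize}
\item $\mf A\equiv_m\mf B$ iff the duplicator wins the $m$-round
Ehrenfeucht-Fra\"{\i}ss\'e game on $\mf A$ and $\mf B$.
\item For each vocabulary there is a computable function $t$ such that
$\equiv_m$ has at most $t(m)$ classes.
\item The product of two w.q.o.s, ordered componentwise, is a w.q.o.
\end{itemize}
The only other result we quote is Hanf's theorem, for the example in
Section~\ref{sec:relations}.

\begin{defn}
Let $\cl C\subseteq\cl S$ and $\mf A\in\cl C$. A set $W$ of elements of
$\mf A$ is a \emph{core} if all substructures of $\mf A$ that lie in $\cl S$
and contain $W$ lie in $\cl C$. We write $\cl C\in\PSC(k)$ over $\cl S$ if
each member of $\cl C$ has a core of size at most $k$. We write
$\cl C\in PSC(k)$ if, in addition, an FO sentence defines $\cl C$ within
$\cl S$.
\end{defn}

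We also let $\exists^k\forall^*$ stand for the subclasses of $\cl S$ defined
by prenex sentences with this prefix. Witnesses for the existential
quantifiers form a core, so
$\exists^k\forall^*\subseteq PSC(k)\subseteq\PSC(k)$ over every $\cl S$.

\section{The Two Properties and Minimal Structures}\label{sec:properties}

\subsection{The properties and the main theorem}

\begin{defn}[\cite{sac}]
Let $\cl S$ be a non-empty class of structures.
\begin{enumerate}
\item $\Pw(\cl S,k)$ means that the expansions of members of $\cl S$ by $k$
new constants form a w.q.o.\ under embedding.
\item $\Pl(\cl S,k)$ means that there is a \emph{witness function} $f$ with
the following property. For all $m$ and $\mf A\in\cl S$, any set of at most
$k$ elements of $\mf A$ lies in a substructure $\mf B\in\cl S$ with
$\mf B\equiv_m\mf A$ and $|\mf B|\le f(m)$.
\item $\Pc(\cl S,k)$ means that some witness function is computable.
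\end{enumerate}
\end{defn}

The operations named in the next statement are defined in
Sections~\ref{sec:operations} and~\ref{sec:trees}.

\begin{theorem}[Sankaran, Adsul, Chakraborty]\label{thm:main}
For every $k\ge0$:
\begin{enumerate}
\item If $\Pw(\cl S,k)$ holds, then $\PSC(k)=\exists^k\forall^*$ over
$\cl S$. If $\Pl(\cl S,k)$ holds, then $PSC(k)=\exists^k\forall^*$ over
$\cl S$. If $\Pc(\cl S,k)$ holds, the equivalent $\exists^k\forall^*$
sentence can be computed, given a membership test for $\cl S$.
\item $\Pw(\cl S,k)$ implies $\Pl(\cl S,k)$. There is a class that satisfies
$\Pc$ for every $k$ and $\Pw$ for no $k$.
\item Each of the three properties passes from $\cl S$ and $\cl S'$ to the
classes ${!\cl S}$, $\cl S\sqcup\cl S'$, $\cl S\times\cl S'$ and
$\cl S\otimes\cl S'$. Each also passes from $\cl S$ to its closure under
$\sqcup$ and $!$, to $\words(\cl S)$ and to $\trees(\cl S)$.
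\item The words, and the trees, over a finite alphabet have all three
properties, and $PSC(k)=\exists^k\forall^*$ holds effectively over them.
\end{enumerate}
\end{theorem}

The membership test in (1) is left implicit in~\cite[Corollary~3.8]{sac},
whose construction needs the list of small members of $\cl S$.
Appendix~\ref{app:test} shows that the assertion is false without it.

\subsection{Minimal marked structures}

A \emph{marked structure over $\cl S$} is a pair $X=(\mf A,a)$, where
$\mf A\in\cl S$ and $a$ is a partial map from $\{1,\ldots,k\}$ to $\mf A$.
Its \emph{marks} are the indices in the domain of $a$, its \emph{marked
elements} are the values of $a$, and $|X|=|\mf A|$. We write
$(\mf A,a)\emb(\mf B,b)$ if there is an embedding $g$ of $\mf A$ in $\mf B$
such that $b(i)$ is defined and equals $g(a(i))$ whenever $a(i)$ is defined.

Then $\Pw(\cl S,k)$ holds iff the marked structures over $\cl S$ form a
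w.q.o. Indeed, expansions by constants are the case of total maps.
Conversely, a bad sequence of marked structures has a subsequence with a
common set of marks, and this stays bad when the maps are extended
arbitrarily to total ones.

\begin{defn}
Let $\sim$ be an equivalence relation on $\cl S$ under which isomorphic
structures are equivalent. A \emph{$\sim$-shrinking} of $(\mf A,a)$ in
$\cl S$ is a substructure $\mf B\in\cl S$ of $\mf A$ that contains the
marked elements and satisfies $\mf B\sim\mf A$. If $\mf A$ is the only one,
$(\mf A,a)$ is \emph{$\sim$-minimal in $\cl S$}.
\end{defn}

If $\mf B$ is a shrinking of $(\mf A,a)$ of least size, then $(\mf B,a)$ is
minimal. Hence \emph{$f$ is a witness function for $\cl S$ iff, for each
$m$, all $\equiv_m$-minimal marked structures in $\cl S$ have size at most
$f(m)$}.

\begin{lemma}\label{lem:bounded}
If $\Pw(\cl S,k)$ holds and $\sim$ has finitely many classes, then the
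$\sim$-minimal marked structures in $\cl S$ have bounded size.
\end{lemma}
\pf Otherwise there are minimal $X_1,X_2,\ldots$ of strictly increasing
size, all with the same $\sim$-class and the same marks. Take $i<j$ with
$X_i\emb X_j$. The image of $X_i$ is a proper shrinking of $X_j$, a
contradiction. \epf

\begin{lemma}\label{lem:define}
Suppose that the $\sim$-minimal marked structures in $\cl S$ have size at
most $p$. If $\cl C\in\PSC(k)$ is a union of $\sim$-classes, then an
$\exists^k\forall^p$ sentence defines $\cl C$ within $\cl S$.
\end{lemma}
\pf Let $\bar x$ and $\bar y$ have lengths $k$ and $p$. Let
$\theta(\bar x,\bar y)$ say that the substructure generated by
$\bar x\bar y$ is not a member of $\cl S\setminus\cl C$ of size at most
$k+p$. This depends only on the atomic type of $\bar x\bar y$, so $\theta$
can be taken quantifier-free. If $\mf A\in\cl C$, any $\bar x$ covering a
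core satisfies $\forall\bar y\,\theta$. If $\mf A\in\cl S\setminus\cl C$,
then for any $\bar x$, a smallest shrinking of $(\mf A,\bar x)$ lies in
$\cl S\setminus\cl C$ and has at most $p$ elements. Listing them as $\bar y$
falsifies $\theta$. So $\exists\bar x\,\forall\bar y\,\theta$ defines
$\cl C$. \epf

Part (1) of Theorem~\ref{thm:main} follows. Under $\Pw$, apply both lemmas
to the partition of $\cl S$ into $\cl C$ and its complement. Under $\Pl$, if
$\cl C$ is defined by a sentence $\phi$ of rank $m$, apply
Lemma~\ref{lem:define} to $\equiv_m$ with $p=f(m)$; this gives the
relativized normal form of~\cite[Theorem~3.7]{sac}. To compute $\theta$,
list the structures of size at most $k+f(m)$ and test each for membership in
$\cl S$ and for $\phi$.

\section{Relations between the properties}\label{sec:relations}

Lemma~\ref{lem:bounded}, applied to each $\equiv_m$, says that
$\Pw(\cl S,k)$ implies $\Pl(\cl S,k)$. To separate the properties we use
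Hanf's theorem~\cite{fsv,ef} in the following form. From $m$ one can compute
$r$ and $e$ such that two graphs of maximum degree at most $2$ are
$\equiv_m$-equivalent whenever each isomorphism type of rooted ball of
radius $r$ occurs equally often in both, or at least $e$ times in each.

For $n\ge1$, let $L_n$ be the disjoint union of $n$ copies of each of the
paths with $1,\ldots,n$ vertices. Let $G_n$ be $L_n$ together with a
disjoint cycle on $n+2$ vertices. Let $G_n^+$ be $G_n$ with one more
isolated vertex; it is needed only in the appendix. We call $n$ the
\emph{index} of these graphs.

\begin{prop}\label{prop:example}
Any class of such graphs that contains every $L_n$ satisfies $\Pc$ for all
$k$.
\end{prop}
\pf Put $j=k+e+2r+1$. In a graph of index $n\ge j$, every ball of radius $r$
is a path extending at most $r$ steps on either side of its root. Every such
rooted path occurs at least $n\ge e$ times, as a whole component. So all
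graphs of index at least $j$ are $\equiv_m$-equivalent.

Let $W$ be a set of at most $k$ vertices in a graph of index at least $j+k$.
It induces at most $k$ paths, each with at most $k$ vertices. For each
$i\le j$, at least $j$ of the $i$-vertex path components avoid $W$. Adding
suitably many of these to $W$ gives an induced copy of $L_j$. Graphs of
smaller index need no shrinking, so $f(m)=|G_{j+k}^+|$ is a witness
function. \epf

The $G_n$ form a bad sequence, since their cycles have different lengths.
The class of all $L_n$ and $G_n$ therefore completes the proof of part (2).

\section{Generating new classes}\label{sec:operations}

As in the corresponding part of~\cite{sac}, vocabularies have no constants
from here on. Shrinkings and minimality now refer to $\equiv_m$.

\subsection{Applying one operation}

The \emph{complement} ${!\mf A}$ is obtained by negating every predicate of
$\mf A$. The two \emph{products} of $\mf A$ and $\mf B$ have the product of
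the universes as their universe. Consider a tuple with projections $\bar u$
and $\bar v$. It satisfies $R$ in the tensor product $\mf A\otimes\mf B$ if
both projections satisfy $R$. It satisfies $R$ in the cartesian product
$\mf A\times\mf B$ if one projection satisfies $R$ and the other is
constant.

A \emph{sum} $\oplus$ is specified by choosing a truth value for each pair
$(R,I)$, where $R$ is a predicate and $I$ is a non-empty proper subset of
its argument positions. The structure $\mf A\oplus\mf B$ consists of
disjoint copies of $\mf A$ and $\mf B$. On a tuple $\bar c$ meeting both,
$R$ takes the value chosen for $(R,\{i\mid c_i\in\mf A\})$. There are
finitely many sums. The \emph{disjoint union} $\sqcup$ chooses false
everywhere, and the \emph{join} $\bowtie$ chooses true everywhere.
Operations are applied to classes member by member.

Let $\circ$ be a sum or a product. A marked structure
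$X=(\mf A\circ\mf B,c)$ has two marked \emph{components} $Y=(\mf A,a)$ and
$Z=(\mf B,b)$. For a sum, each mark goes to the side on which its element
lies. For a product, $a$ and $b$ are the projections of $c$. We write
$X=Y\circ Z$. Note that the components of a sum embed in it.

\begin{lemma}\label{lem:compose}
Let $X=Y\circ Z$ and $X'=Y'\circ Z'$.
\begin{enumerate}
\item[(a)] If $Y\emb Y'$ and $Z\emb Z'$, then $X\emb X'$.
\item[(b)] If $\mf A'$ and $\mf B'$ are shrinkings of $Y$ and $Z$, then
$\mf A'\circ\mf B'$ is an $\equiv_m$-equivalent substructure of $X$
containing its marked elements.
\end{enumerate}
\end{lemma}
\pf By the definitions, partial isomorphisms $g$ and $h$ between
corresponding components combine to a partial isomorphism of the wholes,
namely $g\cup h$ for a sum and $g\times h$ for a product. Applied to
embeddings, this gives (a). Applied to inclusions, it shows that
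$\mf A'\circ\mf B'$ is a substructure containing the marked elements.
Applied to game positions, it gives the equivalence: the duplicator answers
a move in a sum in the component where it is played, and a move in a product
in both components. \epf

\begin{corollary}\label{cor:one}
Each of $\Pw$, $\Pl$ and $\Pc$ passes from $\cl S$ and $\cl S'$ to
${!\cl S}$, to $\cl S\cup\cl S'$ and to $\cl S\circ\cl S'$.
\end{corollary}
\pf Complementation does not change partial isomorphisms. For the union, use
the pigeonhole principle for $\Pw$, and otherwise the maximum of the witness
functions $f$ and $f'$. For $\cl S\circ\cl S'$, part (a) of the lemma
reduces $\Pw$ to the product of two w.q.o.s. Part (b) gives the witness
function $f+f'$ for a sum and $ff'$ for a product. \epf

\subsection{Iterating sums}

Let $O$ be a set of sums, and let $\cl T=\langle\cl S\rangle_O$ be the least
class that contains $\cl S$ and is closed under $O$. The next theorem is the
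heart of the proof.

\begin{theorem}\label{thm:halving}
If $f$ is a witness function for $\cl S$, then $2^{(k+1)t(m)}f(m)$ is a
witness function for $\cl T$. In particular, $\Pl$ and $\Pc$ pass from
$\cl S$ to $\cl T$.
\end{theorem}
\pf Let $X_0$ be minimal in $\cl T$. As long as $X_i$ is not over $\cl S$,
it is a sum of two smaller components over $\cl T$; let $X_{i+1}$ be one of
size at least $|X_i|/2$. It is again minimal in $\cl T$, since by
Lemma~\ref{lem:compose}(b) a proper shrinking of it would give one of $X_i$.
The process stops at some $X_n$ over $\cl S$. This is minimal in $\cl S$
too, so
\[
|X_0|\le2^n|X_n|\le2^nf(m).
\]
If $X_i$ and $X_j$ with $i<j$ had the same $\equiv_m$-class and the same
number of marks, then $X_j$ would contain all marked elements of $X_i$ and
be a proper shrinking of it. Hence $n<(k+1)t(m)$. \epf

\begin{theorem}\label{thm:wqo}
$\Pw(\cl S,k)$ implies $\Pw(\cl T,k)$.
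\end{theorem}
\pf Suppose not. Choose marked structures $X_1,X_2,\ldots$ over $\cl T$ in
turn, each $X_i$ of least size such that $X_1,\ldots,X_i$ begins a bad
sequence. The resulting sequence is bad, so only finitely many of its terms
are over $\cl S$. Thus for some $\oplus\in O$ and infinitely many $i$ we
have $X_i=Y_i\oplus Z_i$, with $Y_i$ and $Z_i$ over $\cl T$.

These components form a w.q.o. For suppose that $V_1,V_2,\ldots$ is a bad
sequence, where $V_l$ is a component of $X_{i_l}$. After dropping initial
terms, $i_1$ is the least of the $i_l$. Since $V_l\emb X_{i_l}$, no $X_h$
with $h<i_1$ embeds in any $V_l$. So $X_1,\ldots,X_{i_1-1},V_1,V_2,\ldots$
is bad, contrary to the choice of $X_{i_1}$.

Consequently there are $i<j$ with $Y_i\emb Y_j$ and $Z_i\emb Z_j$. By
Lemma~\ref{lem:compose}(a), $X_i\emb X_j$, a contradiction. \epf

Complementation exchanges $\sqcup$ and $\bowtie$. So, as observed
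in~\cite{sac}, the closure of $\cl S$ under $\sqcup$ and $!$ is
$\langle\cl S\cup{!\cl S}\rangle_{\{\sqcup,\bowtie\}}$. It inherits each of
the three properties by Corollary~\ref{cor:one} and the two theorems.

\section{Words and trees}\label{sec:trees}

Let $P$ be a finite poset, and let $\mf A_v\in\cl S$ for $v\in P$. Form the
disjoint union of the $\mf A_v$ and add a new predicate $\le$. For
$x\in\mf A_v$ and $y\in\mf A_w$, let $x\le y$ hold iff $v\le w$ in $P$. Call
the result $P[\mf A_v]$. The class $\words(\cl S)$ consists of these
structures with $P$ a chain. The class $\trees(\cl S)$ consists of those
with $P$ a \emph{tree}, that is, a model of
\[
\chi:\qquad \exists x\,\forall y\,(x\le y)\ \wedge\
\forall x\,\forall y\,\forall z\,
\big((x\le z\wedge y\le z)\rightarrow(x\le y\vee y\le x)\big).
\]

\begin{prop}\label{prop:trees}
Each of $\Pw$, $\Pl$ and $\Pc$ passes from $\cl S$ to $\words(\cl S)$ and to
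$\trees(\cl S)$.
\end{prop}
\pf Expand the members of $\cl S$ by letting $\le$ hold of all pairs. This
affects neither embeddings nor $\equiv_m$. Let $\mf A\triangleleft\mf B$ be
the sum whose only relations across the two sides are $x\le y$ for
$x\in\mf A$ and $y\in\mf B$. By Theorems~\ref{thm:halving}
and~\ref{thm:wqo}, the class
$\cl T=\langle\cl S\rangle_{\{\sqcup,\triangleleft\}}$ inherits the property
in question.

By induction, every member of $\cl T$ has the form $P[\mf A_v]$. Also
$\trees(\cl S)\subseteq\cl T$, since a tree with $\mf A$ at its root and
with subtrees $\mf B_1,\ldots,\mf B_d$ at the children of the root is
$\mf A\triangleleft(\mf B_1\sqcup\cdots\sqcup\mf B_d)$. Finally,
$P[\mf A_v]$ satisfies $\chi$ iff $P$ does. So $\trees(\cl S)$ is the
subclass of $\cl T$ defined by $\chi$. Likewise, $\words(\cl S)$ is defined
by $\forall x\,\forall y\,(x\le y\vee y\le x)$.

Now $\Pw$ passes to all subclasses. Both sentences have rank at most $3$, so
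if $g$ is a witness function for $\cl T$, then $g(\max(m,3))$ is one for
both subclasses. \epf

This completes part (3). For part (4), let $\cl S$ consist of one
single-element structure for each letter of the alphabet. Being finite up to
isomorphism, $\cl S$ has all three properties. The classes $\words(\cl S)$
and $\trees(\cl S)$ are the usual labelled words and trees, and membership
in them is decidable. Proposition~\ref{prop:trees} and part (1) apply, and
Theorem~\ref{thm:main} is proved.

\medskip
\noindent\textbf{Remark:} All the constructions above preserve decidability
of membership, as one can search through the decompositions of a given
structure. So the preservation theorem is effective over every class built
from finite classes by these constructions. Examples are coloured cographs,
labelled series-parallel orders, and tensor products of a fixed number of
linear orders.

\medskip
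\noindent\textbf{Remark:} For sums, Lemma~\ref{lem:compose}(b) also holds
for rank-$m$ equivalence in monadic second-order logic, because a set move
splits between the components. That equivalence too has a computably bounded
number of classes~\cite{libkin}. The proofs of Theorem~\ref{thm:halving} and
Proposition~\ref{prop:trees} thus apply to it unchanged, which gives the
second-order variant noted in~\cite[Section~5]{sac}.

\section{Conclusion}

Both properties yield the preservation theorem because they bound the size
of minimal marked structures. Once trees are seen as a definable part of a
class generated by sums, one pigeonhole argument and one minimal bad
sequence account for all the iterated constructions of~\cite{sac}.

Products cannot be added to $O$ in Theorem~\ref{thm:wqo} when $k\ge2$, a
possibility left open after Theorem~6.2 of~\cite{sac}. The cartesian powers
of an edge are the hypercubes. With two antipodal vertices marked they form
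a bad sequence, since embeddings do not increase distances. We do not settle
the corresponding question for $\Pc$.

\appendix

\section{The membership test is necessary}\label{app:test}

Let $K$ be an undecidable set of positive integers. Let $\cl S$ consist of
all the $L_n$, the $G_n$ with $n\in K$, and the $G_n^+$ with $n\notin K$. By
Proposition~\ref{prop:example}, $\Pc(\cl S,0)$ holds.

Let $\phi_n$ say that the graph is not isomorphic to $G_n$. If $n\in K$,
then $G_n$ is the only member of $\cl S$ with a cycle on $n+2$ vertices, so
it embeds in no other member. If $n\notin K$, then $\phi_n$ holds throughout
$\cl S$. In both cases $\phi_n$ defines a class in $PSC(0)$ over $\cl S$.

Let $\psi_n$ be any universal sentence equivalent to $\phi_n$ over $\cl S$.
If $n\in K$, then $\psi_n$ fails in $G_n$. If $n\notin K$, then $\psi_n$
holds in $G_n^+$, and hence in its substructure $G_n$. An algorithm
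producing $\psi_n$ from $\phi_n$ would therefore decide $K$. \epf

\end{document}
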